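\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\MC}{\textup{\textsc{MaxCut}}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\TV}[2]{\left\| #1 - #2 \right\|_{\mathrm{TV}}}

\title{Lower bounds for testing antiferromagnetic Ising models:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identity testing asks whether a hidden model, seen only through samples, agrees
with a model that is given explicitly. Bez\'akov\'a, Blanca, Chen,
\v{S}tefankovi\v{c} and Vigoda (2019) proved that for antiferromagnetic Ising
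models with $n$ vertices, maximum degree $d$ and inverse temperature $\beta$,
this problem is computationally hard once $|\beta|d=\omega(\log n)$. Their
reduction from the maximum cut problem depends on sharp expansion estimates for
random bipartite graphs, with separate arguments for bounded and unbounded $d$.

We give a short, self-contained proof of their main theorem, with better
parameters. One explicit gadget, the cube-connected cycles, handles $d=3$, and a
blow-up handles all larger degrees. The testing instance is deterministic, and
the analysis needs nothing beyond a union bound and Jensen's inequality.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of \emph{identity testing} for undirected
graphical models. An algorithm is shown one model and receives samples from
another, and it has to decide whether the two distributions are equal or far
apart. One way to do so is to learn the hidden model. Bez\'akov\'a, Blanca, Chen,
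\v{S}tefankovi\v{c} and Vigoda~\cite{BBCSV} showed that for the antiferromagnetic
Ising model, testing becomes intractable in the same regime as learning. Our
purpose is to give a simple proof of this result.

\subsection{Lower bounds for the Ising model}

A \emph{configuration} of a graph or multigraph $G$ is a map
$\sigma:V(G)\to\{+1,-1\}$. An edge is \emph{monochromatic} if its ends have equal
spins, and $A_G(\sigma)$ counts such edges with multiplicity. The Ising model at
inverse temperature $\beta$ is the distribution
\[
\mu_{G,\beta}(\sigma)=\frac{\e^{\beta A_G(\sigma)}}{\sum_{\tau}\e^{\beta A_G(\tau)}}.
\]
We always take $\beta<0$, which is the \emph{antiferromagnetic} case. Write
$\mathcal M(n,d)$ for the set of simple graphs with $n$ vertices and all degrees
at most $d$. A \emph{tester} for $\mathcal M(n,d)$ is an algorithm for the
following task.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
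The input consists of $G\in\mathcal M(n,d)$, the number $\beta$, and independent
samples from $\mu_{G^*,\beta}$ for a hidden $G^*\in\mathcal M(n,d)$. With
probability at least $3/4$, the output must be
\begin{enumerate}
\item \textsc{Equal}, if $\mu_{G,\beta}=\mu_{G^*,\beta}$;
\item \textsc{Far}, if $\TV{\mu_{G,\beta}}{\mu_{G^*,\beta}}>1/3$.
\end{enumerate}}}
\end{center}

\noindent
Here the two models share the same $\beta$. This promise can only help the tester,
so the lower bounds also hold without it. We denote the running time of a tester
by $T=T(n)$ and its sample complexity by $L=L(n)$, where $1\le L\le T$. Time is
measured on a word RAM.

Daskalakis, Dikkala and Kamath~\cite{DDK} introduced this problem and solved it in
polynomial time for ferromagnetic models. For either sign of $\beta$, the learning
algorithm of Klivans and Meka~\cite{KM} gives a polynomial-time tester when
$|\beta|d=O(\log n)$. Beyond that range, learning the graph takes superpolynomially
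many samples~\cite{SW}. The main theorem of~\cite{BBCSV} relates testing in the
latter range to the $\MC$ problem: given a graph $H$ and an integer $k$, decide
whether the largest size $\MC(H)$ of a cut of $H$ is at least $k$.

\begin{thm}[{\cite[Theorem 2.1]{BBCSV}}]\label{thm:bbcsv}
For each $\rho\in(0,1)$ there are a constant $c>0$ and integers
$N=\Theta(n^{\min\{\rho/4,\,1/14\}})$ with the following property for all large
$n$. If $3\le d\le n^{1-\rho}$ and $|\beta|d\ge c\ln n$, then a tester for
$\mathcal M(n,d)$ with $L\le\e^{|\beta|d/c}/(30n)$ yields a randomized algorithm
that decides $\MC$ on every $N$-vertex graph in time $O(T+nL)$, with success
probability at least $11/20$.
\end{thm}

The lower bounds for the Ising model in~\cite{BBCSV} are consequences of this
theorem. We obtain them in the form below, where $d$ and $\beta$ are
polynomial-time computable functions of $n$, and $rETH$ is the hypothesis that
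3-SAT has no subexponential-time randomized algorithm.

\begin{thm}\label{thm:cor}
Let $\theta\in(0,1)$ and $3\le d\le n^\theta$.
\begin{enumerate}
\item If $RP\ne NP$ and $|\beta|d=\omega(\log n)$, then no tester for
$\mathcal M(n,d)$ runs in polynomial time.
\item If $rETH$ holds, $|\beta|d\ge 60\ln n$ and $0<\alpha<(1-\theta)/3$, then no
tester for $\mathcal M(n,d)$ has
$T(n)\le\min\{\e^{n^\alpha},\,\e^{|\beta|d/60}/(30n)\}$ for all large $n$.
\end{enumerate}
\end{thm}

The difficult part of the proof in~\cite{BBCSV} is degree reduction. In the style
of Sly~\cite{Sly}, vertices are replaced by random bipartite graphs, which are then
shown to order under every boundary condition. This takes three edge-expansion
theorems and two different choices of gadget. The proofs use the spectral gap of
random bipartite graphs~\cite{BDH}, Cheeger's inequality, and a first-moment
computation of vertex expansion. Blanca, Chen, \v{S}tefankovi\v{c} and
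Vigoda~\cite{BCSV1} later treated restricted Boltzmann machines and Potts models,
relying on the same expansion estimates. In~\cite{BCSV2} they used Sly's gadget to
prove hardness at constant $\beta$, but there the hidden distribution need not be
an Ising model. We are not aware of an earlier proof of Theorem~\ref{thm:bbcsv}
that avoids random gadgets.

We keep the outer frame of~\cite{BBCSV}: the auxiliary multigraph of
Section~\ref{sec:ground}, the replacement of vertices by gadgets with ports, and
the use of a tester on samples from a nearly frozen hidden model. What changes is
the degree reduction and its analysis. We prove one linear inequality between
energies, for graphs of degree three, and all degrees follow from it by averaging.

The tools are classical. Our gadget is the cube-connected cycles network of
Preparata and Vuillemin~\cite{PV}, and we bound its cuts by the usual bit-fixing
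congestion argument (see~\cite{Leighton}). It plays the role of an
\emph{amplifier}, as in bounded-degree inapproximability~\cite{PY,BK}. Blowing up
vertices is a standard operation on cut problems. Bounding a partition function by
an average over spanning trees is an idea of Wainwright, Jaakkola and
Willsky~\cite{WJW}. Everything needed for Theorem~\ref{thm:bbcsv} is proved below.

\bigskip
Section~\ref{sec:main} states a sharper theorem, outlines its proof, and deduces
Theorems~\ref{thm:bbcsv} and~\ref{thm:cor}. The proof itself occupies
Sections~\ref{sec:ground}--\ref{sec:gadget}.

\section{Main result for the Ising model}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $C\ge1$ such that the following holds whenever
\[
N\ge2,\qquad d\ge3,\qquad n\ge CdN^3\ln N,\qquad |\beta|d\ge60\ln n.
\]
A tester for $\mathcal M(n,d)$ with $L\le\e^{|\beta|d/60}/(30n)$ yields a
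randomized algorithm that decides $\MC$ on every $N$-vertex graph in time
$O(T+nL)$, with success probability at least $2/3$.
\end{thm}

\subsection{Main result: proof overview}

From $(H,k)$ we build a graph $G$, a connected spanning subgraph $G^*$, and a
configuration $\sigma^*$ that properly two-colors $G^*$. If $\MC(H)\ge k$, then
some configuration is much more likely than $\sigma^*$ in $G$. If $\MC(H)<k$, then
\begin{equation}\label{eq:key}
A_G(\sigma)-A_G(\sigma^*)\ \ge\ \tfrac13\,A_{G^*}(\sigma)\qquad\text{for every }\sigma .
\end{equation}
So in the second case $G$ favors $\pm\sigma^*$ at least as strongly as $G^*$ does
at inverse temperature $\beta/3$. A comparison with spanning trees shows that
$G^*$ puts almost all of its mass on $\pm\sigma^*$ even there. A tester that is
shown $G$ and receives random signs times $\sigma^*$ as samples therefore tells
the two cases apart.

Inequality~\eqref{eq:key} is linear in the edge counts, so it survives the
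replacement of vertices by independent sets and of edges by complete bipartite
graphs. It is thus enough to arrange it for $d=3$.

\subsection{Consequences of the main result: proofs of
Theorems~\ref{thm:bbcsv} and~\ref{thm:cor}}

\begin{proof}[Proof of Theorem~\ref{thm:bbcsv}]
Take $c=60$ and $N=\lfloor n^{\min\{\rho/4,\,1/14\}}\rfloor$. For large $n$ we have
$CdN^3\ln N\le Cn^{1-\rho/4}\ln n\le n$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Fix $\gamma\in(0,(1-\theta)/3)$, with $\gamma>\alpha$ in part~2. Given a large $N$,
put $n=\lceil N^{1/\gamma}\rceil$, so that $CdN^3\ln N\le n$. A tester
contradicting either part has $L\le T\le\e^{|\beta|d/60}/(30n)$, and
Theorem~\ref{thm:main} then decides $\MC$ in randomized time $O(nT(n))$. In part~1
this gives $NP\subseteq BPP$, which implies $RP=NP$~\cite{Ko}. In part~2 the time
is $\e^{o(N)}$. This contradicts $rETH$, by the sparsification lemma~\cite{IPZ}
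and the standard linear-size reduction from 3-SAT to $\MC$.
\end{proof}

\section{Hardness of recognizing a ground state}\label{sec:ground}

Fix a graph $H=(V,E)$ with $N$ vertices and an integer $k$. We may assume
$1\le k\le N^2$, since otherwise the instance is trivial. The following
construction is the one in~\cite[Section~3]{BBCSV}, with one extra edge.

Let $B$ be the complete bipartite graph between $V$ and two new vertices $s,t$.
Let $K$ be the multigraph on $V\cup\{s,t\}$ consisting of $E$, of $N$ copies of
each edge of $B$, and of $N^2-k+1$ copies of the edge $st$. Let $y^*$ be the
configuration equal to $+1$ on $\{s,t\}$ and to $-1$ on $V$.

\begin{lemma}\label{lem:ground}
If $\MC(H)<k$, then $y^*$ minimizes $A_K$. If $\MC(H)\ge k$, then
$A_K(y)\le A_K(y^*)-1$ for some $y$ with $y(s)\ne y(t)$.
\end{lemma}

\begin{proof}
Let $\cut(y)$ be the number of edges of $H$ whose ends differ under $y$. If
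$y(s)=y(t)$ and $j$ vertices of $V$ share this spin, then $\cut(y)\le Nj$, so
\[
A_K(y)-A_K(y^*)=2Nj-\cut(y)\ge0 .
\]
If $y(s)\ne y(t)$, then each vertex of $V$ agrees with exactly one of $s,t$, so
\[
A_K(y)-A_K(y^*)=N^2-(N^2-k+1)-\cut(y)=k-1-\cut(y).\qedhere
\]
\end{proof}

\section{Proof of the main result: Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\textbf{The gadget.}\ \
For odd $h\ge3$, let $Q_h$ be the graph with vertices $(a,i)$, where
$a\in\{0,1\}^h$ is the \emph{label} and $i\in\{0,\dots,h\}$ is the \emph{level}.
It has two kinds of edges:
\begin{enumerate}
\item \emph{cycle edges}, which form the cycle $(a,0),(a,1),\dots,(a,h),(a,0)$ for
each label $a$;
\item \emph{cube edges}, which join $(a,i)$ to $(a',i)$ when $i\ge1$ and $a,a'$
differ exactly in coordinate $i$.
\end{enumerate}
The \emph{ports} are the $2^{h-1}$ vertices $(a,0)$ for which $|a|=\sum_i a_i$ is
even. Ports have degree two, and all degrees are at most three. The next lemma is
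proved in Section~\ref{sec:gadget}.

\begin{lemma}\label{lem:gadget}
The graph $Q_h$ is connected and bipartite, with all ports on one side. In every
configuration $x$, all but at most $\frac23A_{Q_h}(x)$ of the ports have the same
spin.
\end{lemma}

\noindent\textbf{Testing instance construction.}\ \
Put $r=\lfloor d/3\rfloor$, and note that $r\ge d/5$. The \emph{blow-up} $X[r]$ of
a graph $X$ has vertex set $V(X)\times\{1,\dots,r\}$, with $(u,i)$ adjacent to
$(v,j)$ whenever $uv$ is an edge of $X$. We proceed in three steps.
\begin{enumerate}
\item Let $\hat H$ be the multigraph made of one copy of $B$ and $N+1$ copies of
each edge of $K$. It has $O(N^3)$ edges.
\item Replace each vertex $v$ of $\hat H$ by the smallest gadget $Q_h$ with at
least $\deg_{\hat H}(v)$ ports. Replace each edge of $\hat H$ by an edge between
ports of the two corresponding gadgets, using no port twice. Call the result $F$.
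Let $F^*$ be the spanning subgraph formed by the gadgets and the edges that come
from the one copy of $B$.
\item Set $G=F[r]$ and $G^*=F^*[r]$.
\end{enumerate}
The graph $F$ is simple with maximum degree three, and $F^*$ is connected. The
gadget of $v$ has $2^h\le8\deg_{\hat H}(v)$, and hence
$O(\deg_{\hat H}(v)\log N)$ vertices. Therefore $|V(F)|\le CN^3\ln N$ for an
absolute constant $C\ge1$, which we take as the constant of
Theorem~\ref{thm:main}. It follows that $G$ and $G^*$ have at most $n$ vertices
and maximum degree at most $d$.

For a configuration $y$ of $\hat H$, let $x_y$ be the configuration of $F$ that
properly two-colors each gadget and gives spin $y(v)$ to the ports of the gadget
of $v$. Put $x^*=x_{y^*}$ and $\sigma^*(u,i)=x^*(u)$. Since $A_B(y^*)=0$, we have
$A_{F^*}(x^*)=A_{G^*}(\sigma^*)=0$. Finally, write
\[
\mu=\mu_{G,\beta},\qquad \mu^*=\mu_{G^*,\beta},\qquad
\Omega^0=\{\sigma^*,-\sigma^*\},\qquad \eta=n\,\e^{-|\beta|d/30}.
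\]
The following lemma is proved in Section~\ref{sec:relating}.

\begin{lemma}\label{lem:models}
We always have $\mu^*(\Omega^0)\ge1-\eta$. Moreover:
\begin{enumerate}
\item if $\MC(H)<k$, then $\mu(\Omega^0)\ge1-\eta$;
\item if $\MC(H)\ge k$, then $\mu(\Omega^0)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses give $\eta\le1/n$ and $L\eta\le1/30$. Let $\nu$ be uniform on
$\Omega^0$. Both $\mu$ and $\mu^*$ are invariant under $\sigma\mapsto-\sigma$, so
their distances from $\nu$ are $1-\mu(\Omega^0)$ and $1-\mu^*(\Omega^0)$. Pad $G$
and $G^*$ to exactly $n$ vertices with isolated vertices, and let $\nu$ give these
vertices independent uniform spins. This changes no total variation distance.

Run the tester on $(G,\beta)$ with $L$ independent samples from $\nu$, and declare
that $\MC(H)\ge k$ exactly when it outputs \textsc{Far}.

If $\MC(H)<k$, then $\TV{\mu}{\nu}\le\eta$, and on samples from $\mu$ the tester
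outputs \textsc{Equal} with probability at least $3/4$. If $\MC(H)\ge k$, then
$\TV{\mu^*}{\nu}\le\eta$ and $\TV{\mu}{\mu^*}\ge1-2\eta>1/3$, so on samples from
$\mu^*$ it outputs \textsc{Far} with probability at least $3/4$. In either case,
drawing the samples from $\nu$ instead changes the probability by at most $L\eta$.
Our answer is thus correct with probability at least $3/4-1/30>2/3$.

It takes $O(n)$ time to build $F$ and $O(n)$ time to draw each sample. We need not
write $G$ out, since any entry of its adjacency lists or matrix can be computed
from $F$ in constant time. The total time is $O(T+nL)$.
\end{proof}

\subsection{Relating the two Ising models: proof of Lemma~\ref{lem:models}}
\label{sec:relating}

We begin with the graphs of degree three.

\begin{claim}\label{claim:cubic}
If $\MC(H)<k$, then $A_F(x)-A_F(x^*)\ge\frac13A_{F^*}(x)$ for every $x$. If
$\MC(H)\ge k$, then $A_F(x)\le A_F(x^*)-1$ for some $x$.
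\end{claim}

\begin{proof}
By construction, $A_F(x_y)=A_B(y)+(N+1)A_K(y)$. In particular,
$A_F(x^*)=(N+1)A_K(y^*)$. If $\MC(H)\ge k$, the configuration $y$ from
Lemma~\ref{lem:ground} has $A_B(y)=N$, and so
$A_F(x_y)\le N+A_F(x^*)-(N+1)=A_F(x^*)-1$.

Now suppose that $\MC(H)<k$, and fix $x$. Let $y(v)$ be a most common spin among
the ports of the gadget of $v$, and call a port of this gadget \emph{bad} if it has
the other spin. By Lemma~\ref{lem:gadget}, there are at most $\frac23A_{F^*}(x)$
bad ports in total. The edges of $F$ outside $F^*$ form a matching, with $N+1$
edges for each edge of $K$. If such an edge meets no bad port, then it is
monochromatic under $x$ exactly when its edge in $K$ is monochromatic under $y$.
Using Lemma~\ref{lem:ground} in the last step, we get
\[
A_F(x)-A_{F^*}(x)\ \ge\ (N+1)A_K(y)-\tfrac23A_{F^*}(x)\ \ge\ A_F(x^*)-\tfrac23A_{F^*}(x).\qedhere
\]
\end{proof}

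To pass to the blow-ups, choose for each $u\in V(F)$ a uniformly random
\emph{representative} $(u,i_u)$, independently for different $u$.

\begin{fact}\label{fact:tree}
For $0<\lambda\le1$ we have
$\sum_\sigma\lambda^{A_{G^*}(\sigma)}\le2(1+\lambda^{r/2})^{n}$.
\end{fact}

\begin{proof}
The representatives induce a copy of the connected graph $F^*$ in $G^*$, and every
other vertex is adjacent to a representative. So we can choose a spanning tree
$\mathcal T$ of $G^*$ in which every edge contains a representative. A given edge
lies in $\mathcal T$ with probability at most $2/r$, whence
$A_{G^*}(\sigma)\ge\frac r2\,\E A_{\mathcal T}(\sigma)$. By Jensen's inequality,
\[
\sum_\sigma\lambda^{A_{G^*}(\sigma)}
\le\E\sum_\sigma\bigl(\lambda^{r/2}\bigr)^{A_{\mathcal T}(\sigma)}
=2(1+\lambda^{r/2})^{|V(G^*)|-1}.
\]
The equality holds because each set of edges of a tree is the set of monochromatic
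edges of exactly two configurations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
Suppose that $\MC(H)<k$. Given a configuration $\sigma$ of $G$, let
$x(u)=\sigma(u,i_u)$ be its restriction to the representatives. Both ends of a
given edge are representatives with probability $1/r^2$, so
\[
A_G(\sigma)=r^2\,\E A_F(x),\qquad A_{G^*}(\sigma)=r^2\,\E A_{F^*}(x),\qquad
A_G(\sigma^*)=r^2A_F(x^*).
\]
Averaging Claim~\ref{claim:cubic} therefore gives~\eqref{eq:key}. By
Fact~\ref{fact:tree} with $\lambda=\e^{-|\beta|/3}$,
\[
\frac1{\mu(\Omega^0)}
=\frac12\sum_\sigma\e^{-|\beta|(A_G(\sigma)-A_G(\sigma^*))}
\le\frac12\sum_\sigma\e^{-|\beta|A_{G^*}(\sigma)/3}
\le\bigl(1+\e^{-|\beta|r/6}\bigr)^n .
\]
As $r\ge d/5$ and $(1+\xi)^{-n}\ge1-n\xi$ for $\xi\ge0$, we conclude that
$\mu(\Omega^0)\ge1-\eta$. The same computation bounds $\mu^*(\Omega^0)$ for every
$H$ and $k$, because~\eqref{eq:key} holds trivially when $G$ is replaced by $G^*$.

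If $\MC(H)\ge k$, take $x$ from the second part of Claim~\ref{claim:cubic} and set
$\sigma(u,i)=x(u)$. Then $A_G(\sigma)\le A_G(\sigma^*)-r^2$, and so
$\mu(\Omega^0)\le\e^{-|\beta|r^2}\mu(\{\sigma,-\sigma\})\le\e^{-|\beta|d/5}\le\eta$.
\end{proof}

\section{Properties of the gadget}\label{sec:gadget}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $D=2^h$. Since $h+1$ is even, $\chi(a,i)=(-1)^{|a|+i}$ is a proper two-coloring
of $Q_h$, and it equals $+1$ on the ports.

For labels $a,b$, define a route from $(a,0)$ to $(b,0)$ as follows. For
$i=1,\dots,h$ in turn, take the cycle edge up to level $i$, and then take the cube
edge if $a_i\ne b_i$. Finish with the cycle edge from $(b,h)$ to $(b,0)$. These
routes and the cycles show that $Q_h$ is connected.

Choose $a$ and $b$ independently and uniformly. The route leaves level $i$ with
the label $(b_1,\dots,b_i,a_{i+1},\dots,a_h)$, which is uniform. So it uses any
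given cycle edge with probability $1/D$. It uses a given cube edge at level $i$
exactly when $a_i\ne b_i$ and the other $h-1$ coordinates of this label take
prescribed values. This also has probability $1/D$.

Now fix a configuration $x$ and let $z=x\chi$. An edge is monochromatic under $x$
if and only if $z$ differs at its ends. Hence, if $z(a,0)\ne z(b,0)$, the route
contains a monochromatic edge. Suppose that $z=+1$ at exactly $j$ of the $D$
vertices of level $0$. A union bound over the monochromatic edges gives
\[
\frac{2j(D-j)}{D^2}=\Pr\bigl[z(a,0)\ne z(b,0)\bigr]\le\frac{A_{Q_h}(x)}{D}.
\]
Let $q$ be the number of ports that have the less common spin. There are $D/2$
ports, so $q\le D/4$. Also $z=x$ on the ports, so $q\le j\le D-q$. Therefore
\[
A_{Q_h}(x)\ \ge\ \frac{2q(D-q)}{D}\ \ge\ \frac32\,q.\qedhere
\]
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} is stronger than Theorem~\ref{thm:bbcsv} in two respects.
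The constant $c=60$ does not depend on $\rho$, and $N$ can be of order
$(n/(d\log n))^{1/3}$. The proof also shows that the separation $1/3$ in the
definition of a tester can be raised to anything below $1-2/n$.

The gadget does not have to be an expander. We only use that a cut has more edges,
by a constant factor, than the number of ports it separates from the majority.
This surplus gives the factor $1/3$ in~\eqref{eq:key}, and the spanning trees of
$G^*$ then control the entropy. The other results of~\cite{BBCSV}, on proper
colorings and on testing ferromagnetic models, are independent of
Theorem~\ref{thm:bbcsv} and are not treated here.

\end{document}
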